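# A short proof of Cohen's theorem on the resonance of basis-conjugating automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Cohen proved that the first resonance variety of the basis-conjugating automorphism group $P\Sigma_n$ is a union of $\binom n2$ planes and $\binom n3$ three-dimensional subspaces. We deduce this directly from McCool's presentation, using the fact that a vector in a plane that is parallel to both members of a basis is zero. The proof does not use the computation of the cohomology ring, and it works over every field.

## 1. Introduction

Let $F_n$ be the free group on $x_1,\dots,x_n$, with $n\ge2$. Let $G=P\Sigma_n$ be the group of automorphisms of $F_n$ that send each $x_i$ to a conjugate of itself. For $i\ne j$, let $\beta_{ij}$ send $x_i$ to $x_j^{-1}x_ix_j$ and fix the other generators. McCool [11] proved that the $\beta_{ij}$ generate $G$, with defining relators

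$$
[\beta_{ij},\beta_{kl}],\qquad [\beta_{ik},\beta_{jk}],\qquad [\beta_{ij},\beta_{ik}\beta_{jk}],
$$

where different letters denote different indices. This presentation is the only fact about $G$ that we use.

Let $\Bbbk$ be a field and $A=H^*(G;\Bbbk)$. Since the relators are commutators, $A^1=\operatorname{Hom}(G,\Bbbk)$ has a basis $\{e_{ij}\}$ dual to $\{\beta_{ij}\}$. We write $a=\sum a_{ij}e_{ij}$ for its elements. Each $a\in A^1$ has $a^2=0$ (in characteristic $2$, take $b=a$ in the Lemma below). Thus multiplication by $a$ makes $A$ a complex, with

$$
H^1(A,a)=\{b\in A^1: ab=0\}/\Bbbk a .
$$

The *first resonance variety* is $R^1(G,\Bbbk)=\{a\in A^1:H^1(A,a)\neq0\}$.

For $T\subseteq\{1,\dots,n\}$ of size $2$ or $3$, let $C_T\subseteq A^1$ be the subspace defined by

$$
a_{pq}=0\ \text{ unless }p,q\in T,\qquad\quad a_{ik}+a_{jk}=0\ \text{ for all distinct }i,j,k\in T. \tag{$*$}
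$$

The second condition is vacuous if $|T|=2$. Explicitly,

$$
C_{\{i,j\}}=\operatorname{span}\{e_{ij},e_{ji}\},\qquad
C_{\{i,j,k\}}=\operatorname{span}\{e_{ji}-e_{ki},\ e_{ij}-e_{kj},\ e_{ik}-e_{jk}\}.
$$

**Theorem.** *Let $\Bbbk$ be any field and $n\ge 2$. Two linearly independent classes $a,b\in A^1$ satisfy $ab=0$ if and only if they lie in a common $C_T$. Consequently,*

$$
R^1(P\Sigma_n,\Bbbk)=\bigcup_{i<j}C_{\{i,j\}}\ \cup\bigcup_{i<j<k}C_{\{i,j,k\}} .
$$

### Previous work

In characteristic zero, the formula for $R^1$ is the main theorem of Cohen [3]. His proof starts from the theorem of Jensen, McCammond and Meier [9], which presents $A$ as a quotient $E/I$ of an exterior algebra. It then shows that multiplication by $a$, as a map $I^2\to E^3$, is injective when $a$ lies in no $C_T$. This requires a rank computation for a $20\times6$ matrix of linear forms when $n=3$. For general $n$ it requires three further families of matrices, each with $(n-1)\binom n2$ columns. Later work [1, 4, 14] quotes Cohen's result, and I know of no simpler proof in the literature.

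There is also an indirect route to the inclusion $R^1\subseteq\bigcup C_T$ in characteristic zero. One combines Orlandi-Korner's computation of the Bieri–Neumann–Strebel (BNS) invariant of $G$ [12] with the $1$-formality of $G$ [2] and with general theorems on $1$-formal groups [5, 13]. This moves the difficulty into those results.

### What is new

The contribution of this note is the proof. We treat the two factors of a vanishing product $ab$ together, as a family of vectors $(a_{ij},b_{ij})$ in a plane. We then ask whether two of these vectors with the same first index are independent. If not, $a$ and $b$ lie in some $C_{\{i,j\}}$. If so, five one-line deductions give the equations of some $C_{\{i,j,k\}}$.

The theorem of [9], the passage to degree three and the rank computations all become unnecessary. No determinant larger than $2\times2$ occurs, and the argument is uniform in $n$ and in $\Bbbk$.

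The tools are standard. The Lemma below is the simplest case of Dwyer's correspondence between Massey products and unipotent representations [6], and we include its proof. The description of vanishing products by parallel vectors follows Falk's approach to hyperplane arrangements [7, 8]. Propagating a constraint along commutation relations is also the idea behind the BNS computations in [10, 12].

## 2. Vanishing products and parallel vectors

For $u,w\in\Bbbk^2$, write $u\parallel w$, and call $u$ and $w$ *parallel*, if $\det(u,w)=0$. This condition is symmetric, and it is linear in each vector. The zero vector is parallel to every vector. Conversely:

> **(Z)** A vector parallel to both members of a basis of $\Bbbk^2$ is zero.

**Lemma.** *Let $a,b\in A^1$, and put $v_{ij}=(a_{ij},b_{ij})\in\Bbbk^2$. Then $ab=0$ if and only if the following hold, where different letters denote different indices:*

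$$v_{ij}\parallel v_{kl},\tag{1}$$

$$v_{ik}\parallel v_{jk},\tag{2}$$

$$v_{ij}\parallel v_{ik}+v_{jk}.\tag{3}$$

*Proof.* The class $ab$ is represented by the cocycle $(g,h)\mapsto a(g)b(h)$. So $ab=0$ if and only if some function $c\colon G\to\Bbbk$ satisfies $c(gh)=c(g)+c(h)+a(g)b(h)$ for all $g,h$. This equation says that

$$
g\longmapsto\begin{pmatrix}1&a(g)&c(g)\\0&1&b(g)\\0&0&1\end{pmatrix}
$$

is a homomorphism. Hence $ab=0$ if and only if there are upper unitriangular $3\times 3$ matrices with superdiagonals $v_{ij}$ that satisfy McCool's relations.

Superdiagonals add under multiplication. Two such matrices commute exactly when their superdiagonals are parallel, whatever their corner entries. So McCool's three relations become (1), (2) and (3). ∎

## 3. Proof of the Theorem

Let $a,b\in A^1$ and $v_{ij}=(a_{ij},b_{ij})$. Then $a$ and $b$ both lie in $C_T$ exactly when the vectors $v_{ij}$ satisfy the equations $(*)$.

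### Classes in a common $C_T$ have product zero

Suppose $a,b\in C_T$. In (1), one of the four indices lies outside $T$, so one of the two vectors is zero. In (2), the vectors are opposite if $i,j,k\in T$, and otherwise one of them is zero. In (3), the sum is zero if $i,j\in T$, whether or not $k\in T$, and otherwise $v_{ij}=0$. By the Lemma, $ab=0$.

### Independent classes with product zero lie in a common $C_T$

Suppose $a,b$ are independent and $ab=0$. Then the vectors $v_{ij}$ span $\Bbbk^2$ and satisfy (1)–(3).

**Case 1: $v_{ij}\parallel v_{ik}$ for all distinct $i,j,k$.** By (3), also $v_{ij}\parallel v_{jk}$ for all distinct $i,j,k$. Together with (1) and (2), this gives

$$
v_{ij}\parallel v_{pq}\qquad\text{whenever }\{i,j\}\ne\{p,q\}.
$$

Some two of the vectors form a basis, and they must therefore be a pair $v_{ij},v_{ji}$. All the other vectors vanish by (Z). Thus $a,b\in C_{\{i,j\}}$.

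**Case 2: some pair $v_{ij},v_{ik}$ is a basis.** Conditions (1)–(3) are invariant under permutations of the indices, so we may assume that $v_{31},v_{32}$ is a basis.

Let $\{i,j\}=\{1,2\}$, in either order. The vector $v_{3i}+v_{ji}$ is parallel to $v_{3i}$ by (2), and to $v_{3j}$ by (3). It vanishes by (Z), so

$$
v_{21}+v_{31}=0,\qquad v_{12}+v_{32}=0. \tag{4}
$$

In particular, $v_{12},v_{21}$ is also a basis. Now (Z) shows, row by row, that each vector in the first column below is zero.

| The vector | is parallel to | and to |
|---|---|---|
| $v_{13}+v_{23}$ | $v_{12}$, by (3) | $v_{21}$, by (3) |
| $v_{pq}$, for $p,q\ge3$ | $v_{12}$, by (1) | $v_{21}$, by (1) |
| $v_{li}$, for $l\ge4$ | $v_{3j}$, by (1) | $v_{3i}$, by (2) |
| $v_{il}$, for $l\ge4$ | $v_{3j}$, by (1) | $v_{3i}$, by (3) |

In the last entry, (3) reads $v_{3i}\parallel v_{3l}+v_{il}$, and $v_{3l}=0$ by the second row.

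The last three rows cover every vector with an index outside $\{1,2,3\}$. The first row and (4) are the remaining equations $(*)$. Thus $a,b\in C_{\{1,2,3\}}$.

### The formula for $R^1$

A nonzero class $a$ lies in $R^1(G,\Bbbk)$ if and only if $ab=0$ for some $b$ independent of $a$. Every $C_T$ has dimension at least $2$, so by what we have proved this happens if and only if $a$ lies in some $C_T$. Finally, $0$ lies on both sides of the formula, since $H^1(A,0)=A^1\neq0$. ∎

## 4. Two consequences

**The cohomology at a resonant class.** A nonzero $a\in C_T$ determines $T$: by $(*)$, it is the set of indices that occur in the nonzero coordinates of $a$. The Theorem therefore gives $\{b\in A^1:ab=0\}=C_T$. So, over every field,

$$
H^1(A,a)=C_T/\Bbbk a,\qquad \dim H^1(A,a)=|T|-1 .
$$

**The BNS invariant.** Orlandi-Korner [12] proved that a nonzero real character of $P\Sigma_n$ lies outside the BNS invariant $\Sigma(P\Sigma_n)$ exactly when it satisfies $(*)$ for some $T$. As in [3], comparing this with the Theorem for $\Bbbk=\mathbb R$ gives

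$$
\Sigma(P\Sigma_n)=H^1(P\Sigma_n;\mathbb R)\setminus R^1(P\Sigma_n,\mathbb R).
$$
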